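# THE NULL CONDITION OUTSIDE OF OBSTACLES: FOUR DERIVATIVES, AND THE EXACT CONDITION ON THE OBSTACLE

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

In this paper we determine the obstacles in $\mathbb R^3$ outside of which the null condition guarantees global small solutions. We also show that for nontrapping obstacles the smallness hypothesis and the decay rate can be taken to be those of Christodoulou's theorem in Minkowski space.

By an obstacle $\mathcal K$ we mean the closure of a nonempty bounded open set with smooth boundary, such that $\mathbb R^3\setminus\mathcal K$ is connected. With $\Box=\partial_t^2-\Delta$ and $u=(u^1,\dots,u^N)$, we study

$$\begin{cases}\Box u=F(u,du,d^2u),& (t,x)\in\mathbb R_+\times\mathbb R^3\setminus\mathcal K,\\ u|_{\partial\mathcal K}=0,\\ u(0,\cdot)=f,\quad\partial_tu(0,\cdot)=g.\end{cases}\tag{1.1}$$

The nonlinearities are those of Keel, Smith and Sogge [9]. Thus $F$ is smooth, has the form

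$$F^i=G^i(u,du)+\sum_{j,k}\gamma^{i,jk}(u,du)\,\partial_j\partial_ku^i,$$

and is the sum of a quadratic form $Q(du,d^2u)$ and a remainder vanishing to third order. The null condition requires that $Q(\xi\otimes\alpha,\xi\otimes\xi\otimes\beta)=0$ for all $\alpha,\beta\in\mathbb R^N$ and all null covectors $\xi$.

We call smooth data *compatible* if all the derivatives $\partial_t^ku(0,\cdot)$, computed from the equation, vanish on $\partial\mathcal K$. Their size is measured in the norms

$$\|f\|_{H^{m,j}}=\sum_{|\alpha|\le m}\|\langle x\rangle^{|\alpha|+j}\partial^\alpha f\|_{L^2(\mathbb R^3\setminus\mathcal K)}.$$

Without an obstacle, global existence is due to Christodoulou [5] and Klainerman [13]. It was proved in [9] for strictly star-shaped $\mathcal K$ and data small in $H^{9,8}\times H^{8,9}$, with the bound $|u|\le C_\theta\langle t\rangle^{-1}\langle t-|x|\rangle^{-1+\theta}$ for each $\theta>0$. The authors of [9] predicted that smallness in $H^{4,3}\times H^{3,4}$ should suffice, and that $\theta=0$ should be allowed. Our first result confirms both predictions, for every nontrapping obstacle.

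**Theorem 1.1.** *Let $\mathcal K$ be nontrapping, let $F$ be as above, and let $m=4$. There are $\varepsilon_0>0$ and $C$ such that, if $(f,g)$ is smooth and compatible and*

$$\varepsilon=\|f\|_{H^{m,m-1}}+\|g\|_{H^{m-1,m}}\le\varepsilon_0,\tag{1.2}$$

*then (1.1) has a unique global smooth solution, and*

$$|u(t,x)|\le C\varepsilon\,\langle t+|x|\rangle^{-1}\langle t-|x|\rangle^{-1}.\tag{1.3}$$

Let $P$ be $-\Delta$ on $\mathbb R^3\setminus\mathcal K$ with Dirichlet conditions. Let $\mathcal R(\lambda)=(P-\lambda^2)^{-1}$, continued from $\operatorname{Im}\lambda>0$ to the real axis. We call $\mathcal K$ *tame* if for each $\chi\in C_0^\infty(\mathbb R^3)$ there are $C$ and $n$ such that

$$\|\chi\mathcal R(\lambda)\chi\|_{L^2\to L^2}\le C\lambda^n,\qquad\lambda\ge1.$$

This turns out to be the exact hypothesis for global existence. It is detected by one semilinear system satisfying the null condition:

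$$\Box u^1=0,\qquad\Box u^2=(\partial_tu^2)^2-|\nabla u^2|^2+e^{u^2}(u^1)^3.\tag{1.4}$$

**Theorem 1.2.** *The following properties of an obstacle are equivalent.*

(i) *$\mathcal K$ is tame.*

(ii) *There is an $m$ such that the conclusion of Theorem 1.1 holds for every $F$ as above.*

(iii) *For each $b$, the problem (1.1) for the system (1.4) has a global smooth solution whenever the data are compatible, supported in $|x|\le b$, and close enough to $0$ in $C^\infty$.*

*If $\mathcal K$ is not tame, there are compatible data for (1.4), supported in a fixed ball and tending to $0$ in $C^\infty$, whose solutions become unbounded in finite time. There is a solid torus that is not tame.*

Let us compare this with the work that followed [9]. Metcalfe and Sogge [16], and Metcalfe, Nakamura and Sogge [15], replaced star-shapedness by exponential decay of local energy with a loss of derivatives. This allows the trapping obstacles of Ikawa [7]. A proof by energy methods in the star-shaped case is in [17]. Katayama and Kubo [8] gave another proof, with the bound $\langle t+|x|\rangle^{-1}\log(1+\langle t+|x|\rangle/\langle t-|x|\rangle)$.

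These papers allow several speeds and nondiagonal systems, which we do not treat. They require many derivatives of the data to be small; the argument in [8] uses more than thirty. Their methods need only a high enough polynomial rate of local decay, so the main point of Theorem 1.2 is the necessity of (i). Tame obstacles include, besides those just mentioned, the smooth obstacles with parabolic trapping studied in [4].

That stable trapping should cause nonlinear instability is a familiar expectation in relativity. See Keir [12], the numerical study [1], and the norm inflation theorem of Kehle and Moschidis [11] for Schwarzschild-AdS. We know of no earlier example of small-data blowup under the null condition outside of an obstacle. We leave open whether (1.4) can be replaced by a scalar equation or a purely quadratic system, and we have not optimized $m$ in (ii).

For the existence proof we use the conformal method of [5], with the weighted derivatives and the elliptic recovery of derivatives introduced in [9]. The conformal energy used there is not available for general obstacles. At the top order we therefore only keep the ordinary energy bounded, which requires the second derivatives of $u$ to be integrable in time.

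Decay is proved one level lower, where $F$ can be treated as a forcing term. For this we use the cutoff method of Shibata and Tsutsumi [20] and Huygens' principle, as in [21] and [10]. When $m=4$, Sobolev interpolation between the two levels gives at best the nonintegrable rate $t^{-1}$. The Strichartz estimate of Blair, Smith and Sogge [2] improves this to $t^{-21/20}$ on average.

The blowup comes from resonance. A long-lived trapped wave $u^1$ drives its own mode in the second equation, and Nirenberg's substitution converts the resulting growth into a singularity.

## 2. The equation on the Einstein cylinder.

Write $r=|x|$. The Penrose map $T\pm R=2\arctan(t\pm r)$ identifies $\{t\ge0\}$ with the *diamond* $\{T\ge0,\ T+R<\pi\}\subset\mathbb R\times S^3$, where $R$ is the distance from the north pole. Put

$$\Omega=\cos T+\cos R=2\langle t+r\rangle^{-1}\langle t-r\rangle^{-1},\qquad L=\partial_T^2-\Delta_{S^3}+1.$$

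Then $\Box(\Omega v)=\Omega^3Lv$, and (1.3) says that $v=u/\Omega$ is $O(\varepsilon)$. We denote by $\Gamma$ the field $\partial_T$ and the rotations of $S^3$. They commute with $L$.

After a dilation, $\mathcal K\subset\{r<a\}$, where $a$ is a small absolute constant. We use a time function whose slices are flat near the obstacle:

$$\tau=T+\beta(r/a)(2\arctan t-T),\qquad\sigma=\pi-\tau.$$

Here $\beta$ is a cutoff equal to $1$ on $[0,8]$ and to $0$ on $[9,\infty)$, and $\tau=T$ outside the diamond. For $r\le1$, the function $2\arctan t-T$ is $r^2$ times a function all of whose derivatives are $O(\langle t\rangle^{-3})$. So for small $a$ the slices of $\tau$ are uniformly spacelike graphs over $S^3$, and $\sigma\approx\pi-T$. On $\{r\le9a\}$ we have $\sigma\approx\langle t\rangle^{-1}$, $R\lesssim\sigma^2$ and $R\le\sigma/8$.

Let $Y$ be $[0,\pi)\times S^3$ with the image of the obstacle removed, and let $Y_\tau$ be its slices. Set

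$$D=\{\sigma\ge1\}\cup\{R\le2\sigma\},\qquad D_\tau=D\cap Y_\tau,\qquad Z=\sigma^2\Gamma.$$

A *symbol* is a function all of whose $Z$-derivatives, of any order, are bounded on $D$. We write $Z^{\le k}v$ for the collection of $Z$-derivatives of order at most $k$, and $\|\cdot\|_q$ for norms on a slice.

A *block* $I$ is an interval of $\tau$ on which $2^{-j-1}\pi<\sigma\le2^{-j}\pi$, intersected with the interval $[0,\tau_1]$ on which the solution is being considered. In estimates for the mixed norms $L^2_IL^q$, the letter $\sigma$ stands for $\sigma_I=2^{-j}\pi$.

When lengths are multiplied by $\sigma^{-2}$, the fields $Z$ have unit size and the sets $D_\tau$ have uniformly bounded geometry. Hence the Sobolev and Gagliardo–Nirenberg inequalities hold uniformly for tangential $Z$-derivatives and the *rescaled measure* $\sigma^{-6}dX$.

On $\{R\le3\sigma/4\}$ we have $\Omega\approx\sigma^2$ and $dX\approx\sigma^6dx$. There the fields $Z$ and $\partial=\partial_{t,x}$ are combinations of each other with symbol coefficients. On any part of a slice in this region, therefore,

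$$\|\partial^{\le k}(\Omega v)\|_{L^2(dx)}\approx\sigma^{-1}\|Z^{\le k}v\|_{L^2(dX)}.\tag{2.1}$$

By Christodoulou's theorem, $\Omega^{-3}Q(d(\Omega v),d^2(\Omega v))$ extends to the cylinder with analytic coefficients. By [9, Lemma 2.3 and the paragraphs after it], the coefficient of $\Gamma^\alpha v\,\Gamma^\beta v$ vanishes at $(T,R)=(\pi,0)$ to order $e_{|\alpha|}+e_{|\beta|}-2$, where $(e_0,e_1,e_2)=(1,2,4)$. Moreover $\Omega^{-1}\partial(\Omega v)$ has smooth coefficients on the cylinder and is a symbol combination of $Zv$ and $\sigma v$ [9, Proposition 2.1].

We multiply the transformed nonlinearity by a smooth symbol that equals $1$ on the diamond and is supported in $D$. This gives the problem

$$Lv=\mathcal F=\gamma\,\Gamma\Gamma v+\mathcal G\ \text{ in }Y,\qquad v|_{\partial Y}=0.\tag{2.2}$$

Here $\partial Y$ is the lateral boundary, $\gamma$ and $\mathcal G$ depend on $(v,\Gamma v)$, and the second order term is diagonal. The function $\mathcal F$ is a finite sum of terms of two types:

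$$\begin{aligned}&\sigma^{-2}c\,pq,&&p\in\{\sigma v,Zv\},\quad q\in\{\sigma v,Zv,Z^2v\},\\&c(\sigma^2v,\sigma^2Zv)\,p_1p_2p_3,&&p_1,p_2\in\{v,Zv\},\quad p_3\in\{v,Zv,Z^2v\}.\end{aligned}\tag{2.3}$$

The coefficients $c$ are symbols, depending smoothly on the arguments shown. We shall use the quantities

$$S_k=\sigma|v|+\sum_{1\le|\alpha|\le k}|Z^\alpha v|,\qquad A(\tau)=\|Z^{\le2}v\|_{L^\infty(D_\tau)},$$

$$M_m(\tau)=\sigma^{-1}\Big(\|v\|_{L^2(D_\tau)}+\sum_{1\le|\alpha|\le m}\|Z^\alpha v\|_{L^2(Y_\tau)}\Big).$$

Norms of $S_k$ are always taken over $D$. Sobolev's inequality gives

$$\sigma^2A\lesssim M_4,\qquad\|S_1\|_\infty\lesssim\sigma^{-3}\|S_3\|_2.\tag{2.4}$$

If $\sigma^2A\le1$, then (2.3) gives $|\gamma|\lesssim\sigma^2A$ and $|\Gamma\gamma|\lesssim A$.

**Lemma 2.1.** *If $|v|\le1$ and $\sigma^2S_{\max(k,2)}\lesssim1$ on $D$, then*

$$|Z^{\le k}\mathcal F|\lesssim\sigma^{-2}\sum_{i+j=k+3,\ i,j\ge1}S_iS_j.\tag{2.5}$$

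**Proof.** For terms of the first type this is Leibniz's rule. Terms of the second type give products $Z^{n_1}v\,Z^{n_2}v\,Z^{n_3}v$ with $n_1\le n_2\le n_3\le k+2$, $n_2+n_3\le k+3$ and $n_1\le\max(k,2)$. The first factor is $O(\sigma^{-2})$. This suffices unless $n_1=n_2=0$, and then we use $|v|^2\le\sigma^{-1}S_1$.

The derivatives of the coefficient are bounded, except for a term $\sigma^2Z^{k+1}v$. That term multiplies the undifferentiated product, and so contributes $O(S_{k+1}S_1S_2)$, which is acceptable. $\square$

**Lemma 2.2.** *Let $v$ solve (2.2) with $\sigma^2A$ small, and let $m\ge4$. If $\Lambda=\sum_{|\alpha|\le m-1}c_\alpha Z^\alpha$ has symbol coefficients, then*

$$\|\Lambda\mathcal F-\gamma\,\Gamma\Gamma\Lambda v\|_2+\|Z^{\le m-2}\mathcal F\|_2\lesssim\sigma^{-1}AM_m.\tag{2.6}$$

*If also $|v|\le1$ on $D$, then*

$$\|S_2\|_4^2\lesssim\|S_1\|_\infty\|S_3\|_2.\tag{2.7}$$

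**Proof.** Put $W=Z^{\le2}(\sigma^2v)$. On $D_\tau$ we have $\|W\|_\infty\lesssim\sigma^2A$ and $\|Z^{\le m-2}W\|_2\lesssim\sigma^3M_m$. By (2.3), $\sigma^6$ times either expression in (2.6) is bounded by products of at least two factors $Z^{\alpha_i}W$ with $\sum|\alpha_i|\le m-2$.

Let $Z_0=\sigma^2\partial_T$, and let $Z'$ be the projections of the fields $Z$ onto the slices along $Z_0$. The slices are uniformly noncharacteristic. Differentiating the equation once therefore gives

$$Z_0W=B_1(W)Z'W+B_0(W),\qquad B_0(0)=0,$$

with symbols $B_0,B_1$ depending smoothly on $W$. By induction we may assume that all the derivatives in our products are tangential. Now (2.6) follows from Hölder's inequality and

$$\|Z'^jW\|_{2n/j}\lesssim\|W\|_\infty^{1-j/n}\|Z'^{\le n}W\|_2^{j/n},\qquad n=m-2.$$

The equation also gives $S_2\lesssim S_1+|Z'Zv|+\sigma^4|\mathcal F|$. The last term is $O(\sigma^2S_1S_2)$ and can be absorbed. The last displayed inequality, with $n=2$ and $Zv$ in place of $W$, then yields (2.7). $\square$

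By [9, (2.22)], condition (1.2) makes the data of $v$ of size $O(\varepsilon)$ in $H^m\times H^{m-1}$ of $Y_0$. Converting time derivatives as in the last proof, we obtain

$$M_m(0)\lesssim\varepsilon.\tag{2.8}$$

## 3. Linear estimates.

The geometry of the obstacle enters the existence proof only through the next result. A prime denotes the space-time gradient.

**Proposition 3.1.** *If $\mathcal K$ is tame, there is an integer $\ell\ge0$ with the following property. If $y$ is a smooth solution of the Dirichlet problem $\Box y=h$, with $h$ and the data supported in $r\le1$, then*

$$\|y'(t)\|_{L^2(r\le1)}\lesssim\sum_{j\le\ell}\Big(\langle t\rangle^{-4}\|\partial_t^jy'(0)\|_2+\int_0^t\langle t-s\rangle^{-4}\|\partial_s^jh(s)\|_2\,ds\Big).\tag{3.1}$$

*If $\mathcal K$ is nontrapping, this holds with $\ell=0$.*

**Proof.** For nontrapping obstacles the local energy decays exponentially without loss of derivatives [18], [14], and Duhamel's formula gives (3.1).

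For any obstacle, $\chi\mathcal R(\lambda)\chi$ is holomorphic near the real axis, including at $\lambda=0$ [6, Chapter 4]. We first bound its derivatives, using a form of Vodev's identity [23]. Let $\mathcal R_0$ be the free resolvent, and let $\chi_1\in C_0^\infty$ equal $1$ near $\mathcal K\cup\operatorname{supp}\chi$. For $\operatorname{Im}\lambda>0$ we have $(1-\chi_1)\mathcal R\chi=\mathcal R_0[\Delta,\chi_1]\mathcal R\chi$. Combining this and its transpose with $\partial_\lambda\mathcal R=2\lambda\mathcal R^2$ gives

$$\partial_\lambda(\chi\mathcal R\chi)=2\lambda\,\chi\mathcal R\chi_1(2-\chi_1)\mathcal R\chi+\chi\mathcal R[\chi_1,\Delta](\partial_\lambda\mathcal R_0)[\Delta,\chi_1]\mathcal R\chi.$$

Only cutoff resolvents occur here, so the identity persists for real $\lambda$. By induction and elliptic regularity, tameness implies that every derivative of every cutoff resolvent is polynomially bounded on $\mathbb R$ as a map $L^2\to H^2$.

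Take $\chi=1$ for $r\le2$. Let $k(t)$ be the convolution of $1_{t>0}\,\chi P^{-1/2}\sin(t\sqrt P)\chi$ with $1_{t>0}\,t^{\ell-1}e^{-t}/(\ell-1)!$. Its Fourier transform is $(1-i\lambda)^{-\ell}\chi\mathcal R(\lambda)\chi$. For large $\ell$, four integrations by parts give

$$\|k(t)\|_{L^2\to H^1}+\|\partial_tk(t)\|_{L^2\to L^2}\lesssim\langle t\rangle^{-4}.$$

If $y$ vanishes near $t=0$, then $\chi y=k*(1+\partial_t)^\ell h$, and (3.1) follows. In general we multiply $y$ by a cutoff in $t$ that vanishes near $0$ and equals $1$ for $t\ge1$. The commutator is controlled by the energy inequality for $\partial_t^jy$, $j\le\ell$, on $[0,1]$. $\square$

We next need an estimate of the type introduced in [10], for the cylinder without obstacle. Define

$$\omega=(1+R/\sigma^2)^{-2/3}+\sigma^{1/2}.$$

**Lemma 3.2.** *Let $L\varphi=G$ with zero data, where $G$ is supported in $D$. For every $b>0$,*

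$$\|\Gamma^{\le1}\varphi(\tau)\|_2+b^{-1/2}\|\Gamma^{\le1}\varphi\|_{L^2([0,\tau]\times\{R\le b\})}\lesssim\sum_{I\cap[0,\tau]\ne\emptyset}\sigma_I\|G/\omega\|_{L^2_IL^2}.\tag{3.2}$$

**Proof.** Duhamel's formula reads $\Gamma^{\le1}\varphi(T)=\int_0^TU(T-s)G(s)\,ds$. The operators $U(s)$ are uniformly bounded on $L^2(S^3)$. By Huygens' principle, their kernels are supported where the distance equals $s$. We claim that if $G$ is supported in $R\le b'$, then

$$\|\Gamma^{\le1}\varphi\|_{L^2([0,\pi)\times\{R\le b\})}\lesssim(bb')^{1/2}\|G\|_{L^2}.\tag{3.3}$$

Suppose that $b\le b'$. Only times with $T-s\le2b'$ contribute, and only the part of $G(s)$ in the shell $|R-(T-s)|\le b$. Apply the Schwarz inequality in $s$ and integrate in $T$. A given point lies in the shell for a set of $T$ of length at most $2b$, so (3.3) follows. If $b>b'$, apply the same argument to the adjoint.

By linearity we may assume that $G$ is supported in one block. There $\omega\lesssim\sum_b\omega_b1_{R\le b}$ on $D$, where $b$ is dyadic, $\sigma^2\lesssim b\lesssim\sigma$, and $\omega_b$ is the size of $\omega$ at $R=b$. Note that $\sum_bb^{1/2}\omega_b\lesssim\sigma$.

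Decomposing $G$ dyadically in $R$ and using (3.3) gives the bound for the second term in (3.2). A second summation gives

$$\|\omega\,\Gamma\varphi\|_{L^2_IL^2(D)}\lesssim\sigma^2\|G/\omega\|_{L^2_IL^2}.$$

The energy on any slice is at most $C\iint|G||\partial_T\varphi|\lesssim\sigma^2\|G/\omega\|_{L^2_IL^2}^2$, which bounds the first term. $\square$

Finally we recall the Strichartz estimates on bounded time intervals,

$$\|\varphi\|_{L^pL^q}\lesssim\|(\varphi,\partial_t\varphi)(0)\|_{H^1\times L^2}+\|\Box\varphi\|_{L^1L^2},\qquad\frac1p+\frac3q=\frac12.\tag{3.4}$$

Away from a boundary they hold locally for all $p>2$ and for any smooth wave operator with spacelike time slices, uniformly over bounded families of uniformly hyperbolic coefficients [22]. In particular they hold for $L$ on $[0,\pi]\times S^3$. For the Dirichlet problem in a smooth bounded domain they hold for $(p,q)=(7/2,14)$, by [2, Theorem 1.1].

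## 4. Higher order estimates.

The following estimate holds for every obstacle.

**Proposition 4.1.** *For each $m\ge4$ there is a $\delta>0$ with the following property. If $v$ is a smooth solution of (2.2) for $\tau\le\tau_1$, with $\sigma^2A\le\delta$ and $\int_0^{\tau_1}A\,d\tau\le1$, then*

$$M_m(\tau)\lesssim M_m(0)+K,\qquad K=\sup_{\tau\le\tau_1}\big(\|v\|_{L^\infty(D_\tau)}+\|v\|_{L^2(Y_\tau)}\big).$$

**Proof.** Put $\Theta(\tau)=M_m(0)^2+K^2+\int_0^\tau AM_m^2$.

*Step 1: Minkowski time derivatives.* The field $\partial_t$ extends to the cylinder as

$$\mathcal X=\tfrac12\sum_\pm\big(1+\cos(T\pm R)\big)(\partial_T\pm\partial_R).$$

It is tangent to $\partial Y$, and on $D$ it is a symbol combination of the fields $Z$. Put $\kappa=\mathcal X\Omega/\Omega=-\sin T\cos R=O(\sigma)$. The identity $L(\mathcal X+\kappa)=(\mathcal X+3\kappa)L$ holds in the diamond because $[\Box,\partial_t]=0$. It holds everywhere by analyticity.

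The functions $V_k=(\mathcal X+\kappa)^kv$ vanish on $\partial Y$. By (2.6),

$$\|LV_k-\gamma\,\Gamma\Gamma V_k\|_2\lesssim\sigma^{-1}AM_m,\qquad k\le m-1,\tag{4.1}$$

and the function on the left is supported in $D$.

Let $\nabla$ and $\langle\cdot,\cdot\rangle$ refer to the Lorentz metric of the cylinder. The Lie derivative of this metric along $\mathcal X$ is $2\kappa$ times the metric, and $L\kappa=3\kappa$. It follows that

$$LV\,(\mathcal X+\kappa)V=\operatorname{div}\Big(\mathcal XV\,\nabla V-\tfrac12\langle\nabla V,\nabla V\rangle\mathcal X+\kappa V\nabla V-\tfrac12V^2\nabla\kappa+\tfrac12V^2\mathcal X\Big).\tag{4.2}$$

Let $e(V)$ be the flux density of the first two terms through $Y_\tau$. Where $\tau=T$, it equals

$$e(V)=\tfrac14\sum_\pm\big(1+\cos(T\pm R)\big)\big(|\partial_TV\pm\partial_RV|^2+|\nabla_{\rm ang}V|^2\big).$$

On $r\le9a$ it is comparable to $\sigma^2|\Gamma V|^2$. Thus $|\mathcal XV|^2\lesssim e(V)$ everywhere, and

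$$\sigma^2|\Gamma V|^2\lesssim e(V)\quad\text{for }R\le3\sigma/4,\text{ and also off }D.\tag{4.3}$$

Let $E_k=\int_{Y_\tau}e(V_k)$, and integrate (4.2) with $V=V_k$. On $D_\tau$ we have

$$\|V_k\|_2+\|V_{k+1}\|_2+\sigma^2\|\Gamma V_k\|_2\lesssim\sigma M_m.$$

So the error in (4.1) contributes $O(\int AM_m^2)$.

We integrate $\gamma\,\Gamma\Gamma V_k\,(\mathcal X+\kappa)V_k$ by parts in the usual way. Since $|\gamma|\lesssim\sigma^2A$ and $|\Gamma\gamma|\lesssim A$, it contributes $O(\int AM_m^2)$ in the interior and $O(\delta M_m^2)$ on the slices. There is no flux through $\partial Y$, because $\mathcal X$ is tangent and $V_k=\mathcal XV_k=0$ there. Using (4.3) off $D$ for the term $\kappa V\nabla V$, we find

$$E_k\lesssim\Theta+\delta M_m^2+\|V_k\|_{L^2(Y_\tau)}^2+\|V_k\|_{L^2(Y_\tau)}\big(M_m+E_k^{1/2}\big).$$

On $Y_\tau$ we also have $\|V_0\|_2\le K$ and $\|V_k\|_2^2\lesssim E_{k-1}+\|V_{k-1}\|_2^2$. Induction and Young's inequality give, for every $\theta>0$,

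$$\sum_{k\le m-1}E_k\le\theta M_m^2+C_\theta(\Theta+\delta M_m^2).\tag{4.4}$$

*Step 2: the region $R\le\sigma/2$.* For $R\le3\sigma/4$ the slice is a graph $t=\phi(x)$, and the derivatives of $\phi$ of positive order are uniformly bounded. Let $u_k(x)$ be the restriction of $\partial_t^ku=\Omega V_k$ to the graph. Then $u_k=0$ on $\partial\mathcal K$, and

$$\Delta u_k=(1-|\nabla\phi|^2)u_{k+2}+2\nabla\phi\cdot\nabla u_{k+1}+(\Delta\phi)u_{k+1}-\partial_t^kF.$$

By (2.1), (4.3) and induction on $k$, the quantity $K+\sum E_k^{1/2}$ controls $u_0,\dots,u_{m-1}$ in $H^1$ and $u_m$ in $L^2$. Apply local elliptic regularity for $k=m-2,\dots,0$, shrinking the region each time. By (2.1) and (2.6), the contribution of $F$ is $O(\sigma^2AM_m)$. Hence

$$M^{\rm in}:=\sigma^{-1}\|Z^{\le m}v\|_{L^2(Y_\tau\cap\{R\le\sigma/2\})}\lesssim K+\sum_{k\le m-1}E_k^{1/2}+\delta M_m.\tag{4.5}$$

*Step 3: the region $R\ge\sigma/2$.* Let $\zeta$ be a function of $R/\sigma$ that vanishes for $R\le\sigma/4$ and equals $1$ for $R\ge\sigma/2$. If $|\alpha|=k\le m-1$, then (2.6) and the bounds $\Gamma^j\zeta=O(\sigma^{-j})$ give

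$$\|(L-\gamma\,\Gamma\Gamma)(\zeta\Gamma^\alpha v)\|_2\lesssim\sigma^{-2k-1}AM_m+\sigma^{-2k-2}M^{\rm in}.$$

Apply the energy inequality on $S^3$, whose constant is bounded because $\int\|\Gamma\gamma\|_\infty\lesssim1$. Multiply by $\sigma^{2k+1}$, and note that $\int_0^\tau(\pi-s)^{-2k-2}ds\lesssim\sigma^{-2k-1}$. This gives

$$M_m(\tau)\lesssim M_m(0)+K+\sup_{[0,\tau]}M^{\rm in}+\int_0^\tau AM_m.$$

Insert (4.4) and (4.5), and choose first $\theta$ and then $\delta$ small. Since $\int A\le1$, we obtain $\sup_{[0,\tau]}M_m^2\lesssim\Theta(\tau)$. Gronwall's inequality finishes the proof. $\square$

## 5. Pointwise and lower order estimates.

In this section $\mathcal F$ is treated as a given forcing term.

**Proposition 5.1.** *Assume (3.1), and let $m\ge\ell+4$. Let $v$ be a smooth solution of (2.2) for $\tau\le\tau_1$, with $M_m(0)\le\mu$. Suppose that on all blocks and slices*

$$\begin{aligned}&\text{(a)}\quad\|Z^{\le\ell+1}\mathcal F\|_{L^2_IL^2}\le\mu\sigma^{3/4},\\&\text{(b)}\quad\|\omega^{-1}Z^{\le\ell+2}\mathcal F\|_{L^2_IL^2}\le\mu\sigma^{-1/2},\\&\text{(c)}\quad\|Z^{\le\ell+1}\mathcal F\|_2\le\mu\sigma^{-1}.\end{aligned}\tag{5.1}$$

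*Then*

$$\|v\|_{L^\infty(D_\tau)}+\|v\|_{L^2(Y_\tau)}\lesssim\mu,\tag{5.2}$$

$$\|S_3\|_2+\sum_{|\alpha|=2,3}\sigma^{2|\alpha|}\|\Gamma^\alpha v\|_{L^2(Y_\tau)}\lesssim\mu\sigma^{5/2}.\tag{5.3}$$

*If (a) holds with $\sigma$ in place of $\sigma^{3/4}$, then also*

$$\|S_1/\omega\|_{L^2_IL^\infty}\lesssim\mu\sigma^{1/2}.\tag{5.4}$$

**Proof.** Let $\chi(r)$ increase from $0$ to $1$ on $[a,2a]$, and let $\chi_1(r)$ do so on $[3a,4a]$. Extend both by $1$ outside the diamond. Let $w$ solve $Lw=\chi\mathcal F$ on the full cylinder, with the data of $\chi v$. Put $y=v-\chi w$ and $z=\chi_1y$, so that

$$v=\chi w+(1-\chi_1)y+z.$$

We use the local norms $[\varphi]_k=\sigma^{-3}\|Z^{\le k}\varphi\|_2$, taken over $r\le9a$ for $w$ and over $r\le4a$ for $y$. Since $Lw=\chi Lv$, the derivatives of $w$ and $y$ of order at most $\ell+3$ are $O(\mu)$ in $L^2$ at $\tau=0$.

*Step 1: the free wave $w$.* Using a smooth dyadic partition of unity in $\sigma$ on the source, write $w=\sum w_j$, with the data assigned to $w_0$. Since $\omega\ge\sigma^{1/2}$, Lemma 3.2 and (a) give

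$$\|\Gamma^{\le1}w_j\|_2\lesssim\mu2^{-5j/4},\qquad\|\Gamma^{\le2}w_j\|_2\lesssim\mu2^{3j/4}.$$

The geometric mean of these two norms bounds $\|w_j\|_\infty+\|\Gamma w_j\|_3$. This uses only first order Sobolev inequalities, which are uniform on our slices. Summing in $j$, we get

$$\|w\|_\infty+\|\Gamma w\|_3\lesssim\mu.\tag{5.5}$$

Now apply Lemma 3.2 to the derivatives of $w$, using (a) and (b) in turn, with $b\approx\sigma^2$. The sums over blocks are dominated by their last terms. Hence

$$\|\Gamma^{\le k}w\|_2\lesssim\mu\sigma^{13/4-2k},\qquad2\le k\le\ell+2,$$

$$\|\Gamma^{\le k}w\|_2+\sigma^{-1}\|\Gamma^{\le k}w\|_{L^2_IL^2(r\le9a)}\lesssim\mu\sigma^{5/2-2k},\qquad3\le k\le\ell+3.\tag{5.6}$$

Together with (5.5) and Hölder's inequality, these give

$$[w]_{\ell+2}\lesssim\mu,\qquad\big\|[w]_{\ell+3}\big\|_{L^2_I}\lesssim\mu\sigma^{1/2}.\tag{5.7}$$

Also $\|Zw\|_{L^2(D_\tau)}\lesssim\sigma^{5/2}\|\Gamma w\|_3$. Thus $\chi w$ satisfies (5.2) and (5.3).

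*Step 2: $y$ near the obstacle.* The function $\Omega y$ solves a Dirichlet problem in Minkowski space. Its source is

$$h=(1-\chi^2)F-[\Box,\chi](\Omega w),$$

and both $h$ and the data are supported in $r\le2a$. By (2.1),

$$H_k(t):=\langle t\rangle^2\|\partial^{\le k}h(t)\|_2\lesssim\sigma\|Z^{\le k}\mathcal F\|_2+[w]_{k+1}.$$

Since $d\tau\approx\sigma^2dt$, the bounds (b), (c) and (5.7) give $H_{\ell+1}\lesssim\mu$ and $\int_0^tH_{\ell+2}^2\,ds\lesssim\mu^2\langle t\rangle$.

Apply (3.1) to $\partial_t^j(\Omega y)$ for $j\le k-1$, and then use Poincaré's inequality and elliptic regularity. For $k=2,3$ this gives

$$[y]_k\lesssim\mu+H_{k-2}(t)+\int_0^t\langle t-s\rangle^{-2}H_{k-1+\ell}(s)\,ds.$$

By the inequalities of Schwarz and Young,

$$[y]_2\lesssim\mu,\qquad[y]_3\lesssim\mu\sigma^{-1/2},\qquad\big\|[y]_3\big\|_{L^2_I}\lesssim\mu\sigma^{1/2}.\tag{5.8}$$

On $r\le4a$ we have $|y|\lesssim[y]_2$, $|Zy|\lesssim[y]_3$ and $\omega\approx1$. So $(1-\chi_1)y$ satisfies (5.2)–(5.4).

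*Step 3: the scattered wave $z$.* It has zero data and solves $Lz=G:=[L,\chi_1]y$ on the full cylinder. The source vanishes for $t<a$, is supported in $r\le4a$, and satisfies $|Z^{\le k}G|\lesssim\sigma^{-4}|Z^{\le k+1}y|$. Kirchhoff's formula is

$$z(T,X)=\int\frac{G(T-d,X')}{4\pi\sin d}\,dX',\qquad d=\operatorname{dist}(X,X').$$

Suppose that $(T,X)\in D$, and use primes for a contributing source point. Then $T-T'=d\le R+R'$ and $R'\le\sigma'/8$, which forces $\sigma'\approx\sigma$. Consequently $R'\lesssim\sigma^2$ and $\sin d\approx d$.

By Lemma 3.2 and (5.8), a block $I$ contributes $O(\mu\sigma_I^{5/2-2k})$ to $\|\Gamma^{\le k}z\|_2$, for $k=1,2,3$. For $k=2,3$ the sum over blocks is $O(\mu\sigma^{5/2-2k})$. For $k=1$ it is $O(\mu)$ on the whole slice. On $D_\tau$ it is $O(\mu\sigma^{1/2})$, because only blocks with $\sigma_I\approx\sigma$ contribute there.

For the pointwise bounds, apply the Schwarz inequality in Kirchhoff's formula for $\Gamma^jz$, $j=0,1$. We have $\|d^{-1}\|_{L^2(R'\lesssim\sigma^2)}\lesssim\sigma^3/(\sigma^2+R)$. To bound the source on the cone, use the one-dimensional inequality $\|\varphi\|_\infty^2\lesssim\|\varphi\|_{L^2}\|\varphi\|_{H^1}$ in the variable $T'/\sigma^2$, on the unit interval preceding the cone. Since $[y]_2\lesssim\mu$, we obtain on $D$

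$$|z|\lesssim\mu,\qquad|Zz|\lesssim\frac{\mu^{1/2}}{1+R/\sigma^2}\Big(\sigma^{-2}\int_J[y]_3^2\,d\tau'\Big)^{1/4},$$

where $J=\{0\le\tau'\le\tau:|\tau-R-\tau'|\lesssim\sigma^2\}$. This completes the proof of (5.2) and (5.3). It also shows that

$$\|Zz/\omega\|_{L^\infty(D_\tau)}^4\lesssim\mu^2\sigma^{-2}\int_{\tau'\le\tau,\ \sigma'\approx\sigma}\Big(1+\frac{\tau-\tau'}{\sigma^2}\Big)^{-4/3}[y]_3^2\,d\tau'.$$

By (5.8), the integral of the right side over $I$ is $O(\mu^4\sigma)$. Hölder's inequality gives (5.4) for $z$.

*Step 4: the bound (5.4) for $\chi w$.* On $r\le9a$ it follows from (5.7). On the rest of the slice $\tau=T$, and this set satisfies a uniform cone condition.

The strengthened form of (a) bounds $\Gamma^{\le1}(\chi\mathcal F)$ in $L^1L^2$, up to the end of $I$, by $C\mu\sigma^{-1/2}$. By (3.4), the same bound holds for $\|\Gamma w\|_{L^3_IL^{18}}$. Now use

$$\|\Gamma w\|_\infty\lesssim\|\Gamma w\|_{18}^{3/4}\|\Gamma^{\le2}w\|_6^{1/4}$$

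and (5.6) with $k=3$. These give $\|\Gamma w\|_{L^4_IL^\infty}\lesssim\mu\sigma^{-3/8-7/8}$. Hence $\|Zw\|_{L^2_IL^\infty}\lesssim\mu\sigma$, which suffices because $\omega\ge\sigma^{1/2}$. $\square$

## 6. Global existence.

We now prove Theorem 1.1, and the implication (i)$\Rightarrow$(ii) of Theorem 1.2. In the first case $\ell=0$ and $m=4$. In the second we take $\ell$ from Proposition 3.1 and put $m=16(\ell+5)$.

Assume at first that the data have compact support, so that the data of $v$ are smooth. Smooth solutions of (2.2) exist locally, and they continue as long as $\gamma$ is small and $M_7$ is bounded. Near the obstacle, where the slices are flat, this is [9, Theorems 9.4 and 9.5]. Elsewhere it is the usual local theory, and the two are joined by finite propagation speed.

Let $\delta$ be small, and suppose that for $\tau\le\tau_1$

$$\|v\|_{L^\infty(D_\tau)}\le\delta,\qquad M_m\le\delta,\qquad\|S_3\|_2\le\delta\sigma^{5/2}.\tag{6.1}$$

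When $m=4$, suppose also that

$$\|S_1/\omega\|_{L^2_IL^\infty}\le\delta\sigma^{1/2},\qquad\|S_2\|_{L^2_IL^\infty}\le\delta\sigma^{-9/20}.\tag{6.2}$$

By (2.4), $\sigma^2A\lesssim\delta$ and $\|S_1\|_\infty\lesssim\delta\sigma^{-1/2}$.

**Lemma 6.1.** *These bounds then hold with $\delta$ replaced by $C(\varepsilon+\delta^2)$, where $C$ is independent of $\tau_1$ and $\delta$.*

In the proof, $\mu$ is a suitable constant multiple of $\varepsilon+\delta^2$.

**Proof when $m=16(\ell+5)$.** Consider a slab in $D\cap Y$ of thickness $c\sigma^2$ ending at $D_\tau$, with rescaled space-time measure. On it we have $|v|\le\delta$. The $L^2$ norms of $Zv$ and $Z^{\le m}v$ are $O(\delta\sigma^{-1/2})$ and $O(\delta\sigma^{-2})$ respectively. For $k\le\ell+4$, interpolation in four dimensions gives

$$\|Z^kv\|_{L^\infty}\lesssim\delta\sigma^{-2k/(m-2)},\qquad\|Z^{k+1}v\|_{L^2}\lesssim\delta\sigma^{-1/2-3k/(2m-2)}.$$

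Taking traces and returning to the measure $dX$, we get

$$\|S_{\ell+4}\|_\infty\lesssim\delta\sigma^{-1/8},\qquad\|S_{\ell+4}\|_2\lesssim\delta\sigma^{5/2-1/8}.$$

If $\tau$ is too small for the slab to fit, these bounds follow directly from $M_m\le\delta$.

By (2.5), $\|Z^{\le\ell+2}\mathcal F\|_2\lesssim\delta^2\sigma^{1/4}$, which implies (5.1). Also $\int A\lesssim\delta$. Propositions 5.1 and 4.1, with (2.8), give the result. $\square$

**Proof when $m=4$.** By (2.5) and (2.7),

$$\|Z^{\le1}\mathcal F\|_2\lesssim\sigma^{-2}\|S_1\|_\infty\|S_3\|_2\lesssim\delta\sigma^{1/2}\|S_1\|_\infty.$$

This gives (5.1c), and it gives (5.1a) with $\sigma$ in place of $\sigma^{3/4}$. Next,

$$|Z^{\le2}\mathcal F|\lesssim\sigma^{-2}(S_1S_4+S_2S_3).\tag{6.3}$$

Since $\|S_4\|_2\lesssim\delta\sigma$ and $\omega\ge\sigma^{1/2}$, it follows that

$$\|\omega^{-1}Z^{\le2}\mathcal F\|_{L^2_IL^2}\lesssim\delta^2\sigma^{-2}\big(\sigma^{1/2}\sigma+\sigma^{-1/2}\sigma^{-9/20}\sigma^{5/2}\big)\lesssim\delta^2\sigma^{-1/2}.$$

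This is (5.1b), so (5.2)–(5.4) hold. By (6.1) and (6.2), $\int_IA\lesssim\delta\sigma^{1/20}$, which is summable over the blocks. Proposition 4.1 now gives $M_4\lesssim\mu$.

It remains to improve the second bound in (6.2). If $\tau_1$ is small, it follows from (2.4). Otherwise cover $I$ by $O(\sigma^{-1})$ intervals $J\subset[0,\tau_1]$ of length $c\sigma^2$.

Fix $J$, freeze $\sigma$, and multiply all lengths by $\sigma^{-2}$. The norms in the rest of the argument on $J$ refer to the rescaled measures. By (5.3), and by (6.3) with $\|S_1\|_\infty\lesssim\delta\sigma^{-1/2}$ and $\|S_2\|_\infty\lesssim\delta\sigma^{-2}$, we have

$$\|S_3\|_2+\sum_{|\alpha|=2,3}\|\sigma^{2|\alpha|}\Gamma^\alpha v\|_2+\|\sigma^4Z^{\le2}\mathcal F\|_2\lesssim\mu\sigma^{-1/2}.\tag{6.4}$$

We claim that

$$\|\sigma^4\Gamma^\alpha v\|_{L^{7/2}_JL^{14}}\lesssim\mu\sigma^{-1/2},\qquad|\alpha|=2.\tag{6.5}$$

Outside $\{r\le2a\}$, localize $\sigma^4\Gamma^\alpha v$ to balls of a fixed small radius with bounded overlap. In the rescaled coordinates, $\sigma^4L$ has uniformly smooth coefficients. Apply (3.4) on each ball and sum the squares, which is permissible because both exponents are at least $2$. The data, sources and commutators are all bounded by (6.4).

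Near the obstacle let $\varphi=\sigma^{-2}\psi(x)\Omega v$, where $\psi=1$ for $r\le3a$ and $\psi=0$ for $r\ge4a$. Here $J$ is an interval of $t$ of length comparable to $1$. By (5.2) and (6.4),

$$\|\partial^{\le3}\varphi\|_2+\|\partial^{\le2}\Box\varphi\|_2\lesssim\mu\sigma^{-1/2}.$$

The Dirichlet case of (3.4) bounds $\partial_t^2\varphi$ in $L^{7/2}L^{14}$. Since $\Delta\varphi=\partial_t^2\varphi-\Box\varphi$ and $H^2\subset L^{14}$, elliptic regularity bounds $\varphi$ in $L^{7/2}W^{2,14}$.

The derivatives $\partial_t\nabla\varphi$ are then bounded in $L^{7/2}L^{14}$ as well. To see this, extend $\varphi$ in $x$ and in $t$, and apply the mixed-norm Calderón–Zygmund inequality for $\partial_t^2+\Delta$. This proves (6.5).

Finally, use $\|\varphi\|_\infty\lesssim\|\varphi\|_{14}^{7/10}\|\varphi\|_{H^2}^{3/10}$. Since $M_4\lesssim\mu$, the rescaled $H^2$ norm of $\sigma^4\Gamma^\alpha v$ is $O(\mu\sigma^{-2})$. Also $\|S_1\|_\infty\lesssim\mu\sigma^{-1/2}$. Therefore

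$$\|S_2\|_{L^2_JL^\infty}\lesssim\mu\sigma^{-7/20-12/20}=\mu\sigma^{-19/20}.$$

Undoing the scaling and summing over $J$ gives $\|S_2\|_{L^2_IL^\infty}\lesssim\mu\sigma^{1/2-19/20}=\mu\sigma^{-9/20}$. $\square$

Take $\delta=C_0\varepsilon$, with $C_0$ large and then $\varepsilon_0$ small. The bounds (6.1), and (6.2) when $m=4$, hold for small $\tau_1$. By Lemma 6.1 they persist for as long as the solution exists. Proposition 4.1, applied at order $7$, keeps $M_7$ bounded; this does not require $M_7(0)$ to be small. Thus $v$ exists for all $\tau<\pi$, and $u=\Omega v$ satisfies (1.1), (1.3) and $|du|\lesssim\varepsilon$.

For general data, multiply by $\psi(x/n)$, where $\psi\in C_0^\infty$ equals $1$ on the unit ball. This changes (1.2) by at most a constant factor. The resulting solutions $u_n$ have propagation speed at most $2$. Hence, for $n'\ge n$, the solutions $u_{n'}$ and $u_n$ agree on $|x|\le n-2t$. Their limit is the required solution. Uniqueness follows from the local energy inequality for the difference of two solutions. $\square$

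## 7. Blowup outside of obstacles that are not tame.

Since (ii)$\Rightarrow$(iii) is immediate, it remains to prove the last two assertions of Theorem 1.2. We first construct quasimodes, using an outgoing flux argument of the kind found in Burq [3].

**Lemma 7.1.** *Suppose that $\mathcal K$ is not tame. There are a sequence $\lambda\to\infty$, numbers $d=d(\lambda)>0$ with $\lambda^kd\to0$ for every $k$, and real functions $\varphi$ in the domain of every power of $P$, supported in a fixed ball, such that*

$$\|\varphi\|_2=1,\qquad\|(P-\lambda^2)\varphi\|_2\le d,\qquad\|\varphi\|_{H^{2k}}\le C_k\lambda^{2k}.$$

**Proof.** After a dilation, $\mathcal K$ and the support of the offending cutoff lie in $r<1$. For each $n$ there are then $\lambda\ge n$ and $U=\mathcal R(\lambda)h$ such that $h$ is supported in $r<1$, $\|U\|_{L^2(r<3)}=1$ and $\|h\|_2\lesssim\lambda^{-n}$.

For $r>1$, expand $rU$ in spherical harmonics. A coefficient $y(r)$ of degree $l$ satisfies

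$$y''=(\nu^2r^{-2}-\lambda^2)y,\qquad\nu^2=l(l+1),\qquad y\sim ce^{i\lambda r}\ \text{ as }r\to\infty.$$

Green's formula gives $\lambda\sum|c|^2=|\operatorname{Im}\langle h,U\rangle|\lesssim\lambda^{-n}$.

Suppose that $\nu\le4\lambda$. The quantity $|y'|^2+(\lambda^2-\nu^2r^{-2})|y|^2$ is nondecreasing and tends to $2\lambda^2|c|^2$. Hence $|y|^2\le3|c|^2$ for $r\ge8$.

Suppose instead that $\nu>4\lambda$. The function $|y|^2$ is a polynomial in $r^{-2}$ with nonnegative coefficients [19, §10.49], so it is nonincreasing. On $[2,3]$ it satisfies $(|y|^2)''\ge\lambda^2|y|^2$. Hence $|y(r)|^2\le|y(2)|^2/\cosh\lambda$ for $r\ge3$.

Interior elliptic regularity gives $\sum|y(2)|^2\lesssim\lambda^2$. Therefore

$$\|U\|^2_{L^2(8<r<11)}\lesssim\lambda^{-n}+\lambda^2e^{-\lambda}.$$

Cut $U$ off in $9<r<10$, take the larger of its real and imaginary parts, and normalize. This gives a function $\varphi_0$ with the first two properties.

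Let $\rho$ be real and even, with $\rho(0)=1$ and $\hat\rho\in C_0^\infty(-1,1)$. Put $p(\xi)=\rho(\xi-\lambda)+\rho(\xi+\lambda)$. Since $p$ is even, finite propagation speed shows that $p(\sqrt P)\varphi_0$ is supported in $r\le11$.

We have $p(\lambda)\to1$, and $|p(\xi)-p(\lambda)|\lesssim|\xi^2-\lambda^2|$ for $\xi\ge0$. So the norm of $p(\sqrt P)\varphi_0$ tends to $1$. Let $\varphi$ be its normalization. The stated bounds follow from the spectral theorem and elliptic regularity. $\square$

**Proof of blowup.** Put $\varepsilon=d^{1/10}$ and $t_0=d^{-1/2}$, and define

$$u^1=\varepsilon\cos(t\sqrt P)\varphi.$$

Let $\theta(t)$ be smooth, equal to $0$ for $t\le-1$ and to $1$ for $t\ge0$. Let $\psi$ solve the linear Dirichlet problem

$$\Box\psi=\theta(t)(u^1)^3,\qquad\psi=0\ \text{ for }t\le-1.$$

Both functions are smooth. At $t=0$ they are supported in a fixed ball, and each of their derivatives is bounded by $\varepsilon$ times a power of $\lambda$.

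As long as $\psi<1$, the functions $u^1$ and

$$u^2=-\log(1-\psi)$$

solve (1.4) for $t\ge0$, with Dirichlet conditions. Their data are therefore compatible, and they tend to $0$ in $C^\infty$.

We claim that for large $\lambda$ we have $|\psi|>1$ somewhere in $0\le t\le t_0$. Suppose not, and let $q(t)=\langle\psi(t),\varphi\rangle$. Since $\varphi$ is supported in a fixed ball, we have $|q|\lesssim1$ and

$$q''+\lambda^2q=\langle(u^1)^3,\varphi\rangle+O(d)\quad\text{on }[0,t_0].$$

The spectral theorem gives $\|u^1-\varepsilon\varphi\cos\lambda t\|_2\le\varepsilon td$. Both $u^1$ and $\varepsilon\varphi$ are $O(\varepsilon\lambda^2)$ in $L^\infty$. Thus

$$q''+\lambda^2q=\varepsilon^3\cos^3(\lambda t)\int\varphi^4\,dx+O(\varepsilon^3\lambda^4d^{1/2}+d).$$

The error is $o(\varepsilon^3)$, while $\int\varphi^4\gtrsim1$ by Hölder's inequality.

Multiply by $\beta_0(t/t_0)\cos\lambda t$, where $\beta_0\in C_0^\infty(0,1)$ is nonnegative and not identically zero, and integrate. After integration by parts, the left side is $O(\lambda)$. The right side is at least $c\varepsilon^3t_0=cd^{-1/5}$. This is impossible for large $\lambda$, which proves the claim.

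Replacing $\varphi$ by $-\varphi$ changes the sign of $\psi$. So we may assume that $\max\psi$ reaches $1$ at a first time $t_*\in(0,t_0]$. Then $\sup u^2\to\infty$ as $t\uparrow t_*$.

For any smooth solution with the same data, $u^1$ and $1-e^{-u^2}$ solve the linear problems above. Such a solution therefore agrees with ours before $t_*$, and it cannot be global. $\square$

**An obstacle that is not tame.** Let $\mathcal K$ be a smooth solid ring lying outside the open unit ball, whose boundary contains the zone $\{|x|=1,\ |x_3|\le1/2\}$. Let $\lambda_l\approx l$ be the first positive zero of the spherical Bessel function $j_l$. The classical whispering gallery modes

$$j_l(\lambda_l|x|)\,|x|^{-l}\operatorname{Re}(x_1+ix_2)^l$$

are Dirichlet eigenfunctions of the ball. Once normalized in $L^2$, they are $O(e^{-cl})$ in $H^1$ on the part of the ball where $|x_3|\ge1/4$.

Cut them off in $1/4<|x_3|<3/8$ and extend by zero. We obtain functions $\varphi_l$ in the domain of $P$, supported in the unit ball, with $\|\varphi_l\|_2\to1$ and $\|(P-\lambda_l^2)\varphi_l\|_2\lesssim e^{-cl}$. Since $\varphi_l=\mathcal R(\lambda_l)(P-\lambda_l^2)\varphi_l$, the obstacle is not tame. This completes the proof of Theorem 1.2. $\square$
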